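\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\Rq}{\mathbb R_{\ge0}[q]}

\begin{document}

\begin{center}
{\large\bf A short proof that the Eulerian transformation\\
preserves strong $q$-log-convexity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Gao, Liu and Wang recently showed that a family of linear transformations,
including the Eulerian transformation, preserves strong $q$-log-convexity.
Their proof uses the real-rootedness of the row polynomials and explicit
expansions whose coefficients have to be estimated. We give a short,
self-contained proof that needs neither. Once the row polynomials are made
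homogeneous, both can be replaced by the chain rule applied to three bilinear
forms. The proof covers a larger family of arrays, whose parameters may
themselves be polynomials in $q$.

\medskip
\noindent\emph{AMS Classification 2020:} 05A20; 05A05; 26D15

\section{Introduction}

The purpose of this paper is to give a simple proof of the criterion of Gao,
Liu and Wang~\cite{GLW} for a linear transformation to preserve strong
$q$-log-convexity. That criterion settles, in a strong form, a conjecture of
Liu and Wang~\cite{LW} on the Eulerian numbers.

We begin with the definitions. A sequence $(x_n)_{n\ge0}$ of nonnegative real
numbers is \emph{log-convex} if $x_{n+1}^2\le x_nx_{n+2}$ for all $n\ge0$. For
$f,g\in\mathbb R[q]$, the notation $f\ge_q g$ means that $f-g$ lies in the set
$\Rq$ of polynomials with nonnegative coefficients. Following Chen, Wang and
Yang~\cite{CWY}, we call a sequence $(X_n)_{n\ge0}$ in $\Rq$ \emph{strongly
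$q$-log-convex} if
\begin{align*}
X_nX_{N+1}\ge_q X_{n+1}X_N\qquad\text{for all }N\ge n\ge0.
\end{align*}
A triangular array $T=\{T_{n,k}\}$ defines the transformation
$Z_n=\sum_{k=0}^nT_{n,k}X_k$. It \emph{preserves} one of these properties if
$(Z_n)$ has the property whenever $(X_n)$ does. Classical transformations that
preserve log-convexity include the binomial transformation~\cite{DP} and the
two Stirling transformations~\cite{LW}.

Let $A(n,k)$ be the number of permutations of $\{1,\ldots,n\}$ having $k-1$
descents, with $A(0,0)=1$. Liu and Wang proposed the following.

\begin{conj}[{\cite[Conjecture~5.4]{LW}}]\label{conj}
The Eulerian transformation, given by the array $\{A(n,k)\}$, preserves
log-convexity.
\end{conj}

This was proved independently by Gao, Liu and Wang~\cite{GLW} and by Liu and
Pei~\cite{LP}. Both papers treat arrays defined by a recurrence
\begin{align}\label{rec}
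T_{n+1,k}=\alpha_{n,k}T_{n,k}+\beta_{n,k-1}T_{n,k-1},
\end{align}
with $T_{0,0}=1$ and $T_{n,k}=0$ for $k<0$ or $k>n$. The Eulerian numbers
correspond to $\alpha_{n,k}=k$ and $\beta_{n,k}=n+1-k$. There are two criteria
in~\cite{GLW}, and each implies Conjecture~\ref{conj}.

\begin{thm}[{\cite[Theorem~1.2]{GLW}}]\label{thm:real}
Suppose that the coefficients in \eqref{rec} are real and that, for
$0\le k\le n$,
\begin{align*}
0\le\alpha_{n,k}\le\min(\alpha_{n+1,k},\alpha_{n+1,k+1}),\qquad
0\le\beta_{n,k}\le\min(\beta_{n+1,k},\beta_{n+1,k+1}).
\end{align*}
Then the transformation defined by $T$ preserves log-convexity.
\end{thm}

\begin{thm}[{\cite[Theorem~1.3]{GLW}}]\label{thm:GLW}
Let $\alpha_{n,k}=a_n+c_nk$ and $\beta_{n,k}=b_n-c_nk$ in \eqref{rec}, where
$a_n,b_n,c_n$ are real, $a_0,b_0,c_0\ge0$, and for all $n\ge0$,
\begin{align*}
a_{n+1}\ge a_n,\qquad c_{n+1}\ge c_n,\qquad
b_{n+1}-b_n\ge(n+1)c_{n+1}-nc_n.
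\end{align*}
Then the transformation defined by $T$ preserves strong $q$-log-convexity.
\end{thm}

Theorem~\ref{thm:GLW} is the harder result and is our main concern. The
Cauchy--Schwarz arguments of \cite{GLW,LP} compare real numbers and do not give
coefficientwise inequalities. Other criteria for preserving strong
$q$-log-convexity are due to Zhu and Sun~\cite{ZS}, Liu and Li~\cite{LL}, and
Zhu~\cite{Zhu}; as noted in~\cite{GLW}, they do not settle the Eulerian case.
To our knowledge, the only proof of Theorem~\ref{thm:GLW} is the original one,
which has three stages. First, the row polynomials are shown to be real-rooted
by a theorem of Wang and Yeh~\cite{WY}, and are factored. Next, products of two
row polynomials are placed in a doubly indexed family of cones by means of an
explicit four-term expansion. Finally, a six-term expansion is derived, and the
signs of its coefficients are checked using the degree bounds that define the
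cones.

We replace the real-rootedness, both expansions and the degree bounds by one
observation, Lemma~\ref{lem:key}. It proves the following more general
statement with no extra work.

\begin{thm}\label{thm:main}
Let $(a_n)$, $(c_n)$, $(e_n)$ and $(d_n)$ be sequences in $\Rq$, each
nondecreasing with respect to $\ge_q$. Define $T$ by \eqref{rec} with
\begin{align*}
\alpha_{n,k}=a_n+c_nk,\qquad \beta_{n,k}=e_n+d_n(n-k).
\end{align*}
Then the transformation defined by $T$ preserves strong $q$-log-convexity.
\end{thm}

Theorem~\ref{thm:GLW} is the case of real parameters with $d_n=c_n$ and
$e_n=b_n-nc_n$. Indeed, its hypotheses say exactly that $(a_n)$, $(c_n)$ and
$(e_n)$ are nonnegative and nondecreasing. The choice
$(a_n,c_n,e_n,d_n)=(0,1,1,1)$ gives the Eulerian case.

\begin{cor}[\cite{GLW}]
Strong $q$-log-convexity is preserved by the Eulerian transformation.
\end{cor}

Our proof keeps the starting point of~\cite{GLW}, namely the linear map $\Phi$
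and the identity \eqref{minor} below. The cone we use is a homogeneous version
of the cones in~\cite{GLW}, and the elementary Lemma~\ref{lem:phi}, which we
prove in full, also comes from there. The homogeneous Eulerian operator
$xy(\partial_x+\partial_y)$ is classical; it is the grammar of
Dumont~\cite{Dumont}. The idea of proving positivity by letting such a
derivation act on new generators was used by Ma, Ma and Yeh~\cite{MMY} for
$\gamma$-positivity. What we add is Lemma~\ref{lem:key}, and the observation
that it controls both the products of row polynomials and their differences.

Section~\ref{sec:real} contains a brief proof of Theorem~\ref{thm:real}, so that
both criteria of \cite{GLW} are covered. Section~\ref{sec:q}, which is
independent of it, proves Theorem~\ref{thm:main}. Examples are given in
Section~\ref{sec:app}.

\section{Log-convexity preservation}\label{sec:real}

The following is the argument of Liu and Pei~\cite[Theorem~2.1]{LP}, written
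with a discriminant in place of the Cauchy--Schwarz inequality. We claim no
novelty for it.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $(x_k)$ be log-convex and put $z_n=\sum_kT_{n,k}x_k$. Then
$Q_k(s,t)=x_ks^2+2x_{k+1}st+x_{k+2}t^2\ge0$ for all real $s,t$. Fix $n$, and
write $\alpha=\alpha_{n,k}$ and $\beta=\beta_{n,k}$ inside sums over
$0\le k\le n$. Using \eqref{rec} once and twice, and then the hypothesis, we get
\begin{align*}
z_{n+1}&=\sum_kT_{n,k}(\alpha x_k+\beta x_{k+1}),\\
z_{n+2}&=\sum_kT_{n,k}\bigl[\alpha(\alpha_{n+1,k}x_k+\beta_{n+1,k}x_{k+1})\\
&\hspace{2.6cm}+\beta(\alpha_{n+1,k+1}x_{k+1}+\beta_{n+1,k+1}x_{k+2})\bigr]\\
&\ge\sum_kT_{n,k}Q_k(\alpha,\beta).
\end{align*}
Hence $z_ns^2+2z_{n+1}s+z_{n+2}\ge\sum_kT_{n,k}Q_k(s+\alpha,\beta)\ge0$ for
every real $s$, which forces $z_{n+1}^2\le z_nz_{n+2}$.
\end{proof}

\begin{rem}\upshape
The hypothesis of Theorem~\ref{thm:real} is not enough for strong
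$q$-log-convexity. Take $\alpha_{n,n}=\beta_{n,0}=1$ for all $n$, and let all
other coefficients equal $3$. Rows $1,2,3$ of $T$ are $(1,1)$, $(3,2,3)$ and
$(9,9,9,9)$. For $X_k=q^k$ we obtain $Z_1Z_3-Z_2^2=6q-4q^2+6q^3$.
\end{rem}

\section{Strong $q$-log-convexity preservation}\label{sec:q}

Throughout this section $T$ is as in Theorem~\ref{thm:main}. In terms of the
homogeneous row polynomials $P_n=\sum_{k=0}^nT_{n,k}x^ky^{n-k}$, the recurrence
\eqref{rec} reads $P_0=1$ and $P_{n+1}=R_nP_n$, where
\begin{align*}
R_n=e_nx+a_ny+D_n,\qquad D_n=xy(c_n\partial_x+d_n\partial_y).
\end{align*}
The advantage of this form is that $R_n$ contains no minus sign.

Take two further variables $\bar x,\bar y$. Let $F\mapsto\bar F$ be the
involution of $\mathbb R[q,x,y,\bar x,\bar y]$ that exchanges $x$ with $\bar x$
and $y$ with $\bar y$, and let $\bar R_n$ be the operator $R_n$ written in the
barred variables. Denote by $\A$ the set of polynomials in
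\begin{align}\label{gens}
x\bar x,\qquad y\bar y,\qquad x\bar y+\bar xy
\end{align}
with coefficients in $\Rq$. This set is closed under sums and products, and
$\bar f=f$ for all $f\in\A$. Denote by $\A[x,y]$ the set of finite sums of
products $fw$, where $f\in\A$ and $w$ is a monomial $x^iy^j$.

\begin{lem}\label{lem:key}
For every $f\in\A$ and $n\ge0$ there are $g,h\in\A$ such that
\begin{align*}
R_nf=xg+yh\qquad\text{and}\qquad\bar R_nf=\bar xg+\bar yh.
\end{align*}
\end{lem}

\begin{proof}
Both $\partial_x$ and $\partial_y$ send each form in \eqref{gens} to $\bar x$,
$\bar y$ or $0$. By the chain rule, $\partial_xf$ and $\partial_yf$ lie in
$\bar x\A+\bar y\A$. Since $xy\cdot\bar x=y\cdot x\bar x$ and
$xy\cdot\bar y=x\cdot y\bar y$, it follows that $D_nf$, and hence $R_nf$, lies
in $x\A+y\A$. This is the first identity, and the involution gives the second.
\end{proof}

The first use of this lemma is to locate the products of row polynomials.

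\begin{lem}\label{lem:prod}
For $N\ge n\ge0$ we have $P_n\bar P_n\in\A$ and $P_N\bar P_n\in\A[x,y]$.
\end{lem}

\begin{proof}
Clearly $P_0\bar P_0=1\in\A$. If $f=P_n\bar P_n\in\A$, then Lemma~\ref{lem:key},
applied to $f$ and then to $g$ and $h$, gives
\begin{align*}
P_{n+1}\bar P_{n+1}=\bar R_nR_nf=x\bar R_ng+y\bar R_nh
=x\bar xf_1+x\bar yf_2+\bar xyf_3+y\bar yf_4
\end{align*}
with $f_1,\ldots,f_4\in\A$. The left side is fixed by the involution, so
$(x\bar y-\bar xy)(f_2-f_3)=0$. Thus $f_2=f_3$, and
$P_{n+1}\bar P_{n+1}\in\A$.

For $f\in\A$, a monomial $w$ in $x,y$, and any $j\ge0$, the product rule gives
\begin{align}\label{leibniz}
R_j(fw)=(R_jf)\,w+f\,D_jw,
\end{align}
which lies in $\A[x,y]$ by Lemma~\ref{lem:key}. So each $R_j$ maps $\A[x,y]$
into itself, and $P_N\bar P_n=R_{N-1}\cdots R_n(P_n\bar P_n)\in\A[x,y]$.
\end{proof}

Now fix a strongly $q$-log-convex sequence $(X_k)$. Let
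$\Phi:\mathbb R[q,x,y,\bar x,\bar y]\to\mathbb R[q]$ be the
$\mathbb R[q]$-linear map that sets $y=\bar y=1$ and then replaces
$x^i\bar x^j$ by $X_iX_j$. Note that $\Phi(\bar F)=\Phi(F)$, and that
$\Phi(F)\ge_q0$ whenever $F$ has nonnegative coefficients.

\begin{lem}\label{lem:phi}
If $F\in\A[x,y]$, then $\Phi\bigl((x-\bar x)F\bigr)\ge_q0$.
\end{lem}

\begin{proof}
After setting $y=\bar y=1$, it suffices by linearity to treat
$F=(x\bar x)^ix^j(x+\bar x)^s$. We use induction on $s$. If $s=0$, the value in
question is $X_iX_{i+j+1}-X_{i+1}X_{i+j}\ge_q0$. If $j=0$, the involution
changes the sign of $(x-\bar x)F$, so the value is $0$. Otherwise, the identity
$x^j(x+\bar x)=x^{j+1}+(x\bar x)x^{j-1}$ writes $F$ as a sum of two polynomials
of the same form with $s-1$ in place of $s$.
\end{proof}

A second use of Lemma~\ref{lem:key} finishes the argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
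The entries of $T$ lie in $\Rq$, and hence so does $Z_n=\sum_kT_{n,k}X_k$. Since
$\Phi(P_i\bar P_j)=Z_iZ_j$, for $N\ge n$ we have
\begin{align}\label{minor}
Z_nZ_{N+1}-Z_{n+1}Z_N=\Phi\bigl((R_N-\bar R_n)(P_N\bar P_n)\bigr).
\end{align}
By Lemma~\ref{lem:prod}, $P_N\bar P_n$ is a sum of products $fw$ with $f\in\A$
and $w$ a monomial in $x,y$. For each such product, choose $g,h$ as in
Lemma~\ref{lem:key}. From \eqref{leibniz} and $\bar R_n(fw)=(\bar R_nf)w$ we
obtain
\begin{align*}
(R_N-\bar R_n)(fw)=(R_N-R_n)(fw)+f\,D_nw+(x-\bar x)gw+(y-\bar y)hw.
\end{align*}
Because the four parameter sequences are nondecreasing, $R_N-R_n$ is a
combination of $x$, $y$, $xy\partial_x$ and $xy\partial_y$ with coefficients in
$\Rq$. So the first two terms on the right have nonnegative coefficients, and
$\Phi$ maps them into $\Rq$. It maps the third term into $\Rq$ by
Lemma~\ref{lem:phi}, and the fourth to $0$. Hence \eqref{minor} lies in $\Rq$.
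\end{proof}

\section{Applications}\label{sec:app}

To apply Theorem~\ref{thm:main}, one only has to read off the quadruple
$(a_n,c_n,e_n,d_n)$ from a recurrence. We do this for the examples
of~\cite{GLW} and for some arrays outside the scope of Theorem~\ref{thm:GLW}.

\subsection{$r$-Colored Eulerian transformation}

Steingr\'{\i}msson's $r$-colored Eulerian numbers~\cite{Ste} satisfy \eqref{rec}
with $\alpha_{n,k}=1+rk$ and $\beta_{n,k}=r-1+r(n-k)$. Their quadruple is
$(1,r,r-1,r)$. The recurrence still makes sense when $r$ is a polynomial in $q$.

\begin{cor}
For every polynomial $r\ge_q1$, the $r$-colored Eulerian transformation
preserves strong $q$-log-convexity.
\end{cor}

For positive integers $r$ this is due to Gao, Liu and Wang~\cite{GLW}, and the
case $r=2$ contains their solution of the type $B$ conjecture of Liu and
Zhu~\cite{LZ}. For $r=1+q$ the rows are the coefficients of Brenti's
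$q$-Eulerian polynomials of type $B$~\cite{Brenti}, a case that
Theorem~\ref{thm:GLW} does not cover.

\subsection{$m$-Stirling Eulerian transformation}

The array that counts $m$-Stirling permutations by descents satisfies
\eqref{rec} with $\alpha_{n,k}=k$ and $\beta_{n,k}=mn+1-k$;
see~\cite[Section~4.2]{GLW}. Its quadruple is $(0,1,(m-1)n+1,1)$.

\begin{cor}[\cite{GLW}]
Strong $q$-log-convexity is preserved by the $m$-Stirling Eulerian
transformation for all $m\ge1$.
\end{cor}

\subsection{Classical triangular transformations}

The binomial coefficients, the unsigned Stirling numbers of the first kind, the
Stirling numbers of the second kind and the unsigned Lah numbers have the
quadruples
\begin{align*}
(1,0,1,0),\qquad(n,0,1,0),\qquad(0,1,1,0),\qquad(n,1,1,0),
\end{align*}
respectively. All four transformations therefore preserve strong
$q$-log-convexity; see \cite{LL,Zhu,ZS} for earlier treatments of such arrays.
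The last two have $c_n\ne d_n$, so Theorem~\ref{thm:main} brings them under the
same criterion as the Eulerian transformation.

\end{document}
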